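# A short proof of the greedy vector balancing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerwiński, Dadush, Ergen, Ghosh, Lasota and Orlikowski proved that greedy balancing of scaled-down vectors from a finite set $T$ of unit vectors in $\mathbb R^d$ keeps all partial sums within $(2/\delta_T)^{d-1}$ of the origin. We give a half-page proof that uses only Pythagoras' theorem and the Cauchy–Schwarz inequality. It yields the better bound $d/\delta_T^{\,d-1}$. As complements, we show that the worst case for scaled vectors from $\{0,1\}^d$ is $d^{d/2+o(d)}$, and that no bound polynomial in $d$ and $1/\delta_T$ is possible.

## 1. Introduction

Let $T\subset\mathbb R^d$ be finite and nonempty, and put $[-1,1]T=\{at: a\in[-1,1],\ t\in T\}$. The greedy algorithm receives vectors from $[-1,1]T$ one at a time. It signs each so that its inner product with the current sum is nonpositive, breaking ties arbitrarily. A *greedy sequence* is therefore a sequence $x_0,\dots,x_n$ with
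$$x_0=0,\qquad x_k-x_{k-1}\in[-1,1]T,\qquad \langle x_{k-1},\,x_k-x_{k-1}\rangle\le 0 .$$
Let $G(T)$ be the supremum of the Euclidean norms $\|x_k\|$ over all greedy sequences. When $T$ consists of unit vectors, put
$$\delta_T=\min\{\operatorname{dist}(t,\operatorname{span}U):\ U\subseteq T,\ t\in T\setminus\operatorname{span}U\}\in(0,1],$$
where $\operatorname{span}\emptyset=\{0\}$.

**Theorem 1.** *For every finite nonempty set $T$ of unit vectors in $\mathbb R^d$,*
$$G(T)\ \le\ \frac{d}{\delta_T^{\,d-1}}\ \le\ \Big(\frac{2}{\delta_T}\Big)^{d-1}.$$

### Previous results

The bound $G(T)\le(2/\delta_T)^{d-1}$ is the main theorem of Czerwiński et al. [1], and theirs is the only earlier proof of it that I know. They recursively build a convex body from translates of the bodies belonging to all lower-dimensional subspaces spanned by vectors of $T$. They reduce the invariance of this body under greedy steps to a property of its projections. They then verify that property by induction, using several geometric lemmas and a three-way case analysis.

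Boundedness itself is older. For unscaled steps it is the perceptron cycling theorem, proved by Block and Levin [2] after work of Efron and of Minsky and Papert. That proof uses induction on the dimension and a finite covering of the sphere. Amaldi and Hauser [3] allowed variable step lengths and gave an explicit bound in terms of a matrix condition number. Harks [4], whose account of this history I follow, recently adapted the Block–Levin method to nonsymmetric selection rules. Meshulam [5] proved a related boundedness theorem for successive projections onto affine subspaces, also by induction on the dimension.

### What is new

The main contribution is the proof in Section 2. It considers a single sequence and tracks one number: how far the sequence gets from a subspace. It needs no invariant body, no case analysis, no compactness and no outside result.

Going up one dimension at a time is an idea shared with [1, 2, 5]. The computation (3) below is a form of a known inequality for the angle between subspaces; compare [6, Section 2.2]. The new ingredient is the rule for enlarging the subspace: *add the direction of the step by which the sequence first reaches its greatest distance from the subspace.* Greediness bounds the relevant inner product from above, and this rule makes it positive.

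Sections 3 and 4 are not needed for Theorem 1. Section 3 recovers the other conclusions of the proof in [1], and improves its bound $G(\{0,1\}^d)\le d^{d^2/2+o(d^2)}$ to $d^{(d+3)/2}$. Section 4 shows that this exponent is asymptotically sharp. It also gives a lower bound exponential in $d$ for sets with $\delta_T\ge 1/6$; the lower bound in [1] is of order $\sqrt d/\delta_T$.

## 2. Proof of Theorem 1

Fix a greedy sequence $x_0,\dots,x_n$ and delete its zero steps. Then $x_k=x_{k-1}+a_kt_k$ with $t_k\in\pm T$, $0<a_k\le1$ and $\langle x_{k-1},t_k\rangle\le0$. All we use about the steps is that
$$a_k>0\qquad\text{and}\qquad\langle x_k,t_k\rangle\le1. \tag{1}$$

Let $M=\max_k\|x_k\|$, which we may assume is positive. For a linear subspace $V$, define $\rho(V)\ge0$ by
$$\rho(V)^2=M^2-\max_k\operatorname{dist}(x_k,V)^2 .$$
Thus $\rho(\{0\})=0$, and $\rho(V)=M$ if $V$ contains the whole sequence.

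**Lemma 2.** *If $V$ does not contain the whole sequence, there is $t\in\pm T$ outside $V$ with*
$$\rho(V+\mathbb Rt)\le\frac{\rho(V)+1}{\operatorname{dist}(t,V)}.$$

*Proof.* Let $x=x_k$ be the first term at maximum distance from $V$. Since $x_0=0\in V$, we have $k\ge1$. Put $t=t_k$ and $\rho=\rho(V)$. Write $x=x'+x''$ and $t=t'+t''$ with $x',t'\in V$ and $x'',t''\perp V$.

The previous term is strictly closer to $V$, that is, $\|x''-a_kt''\|<\|x''\|$. Hence $\langle x'',t''\rangle>0$, and in particular $h:=\|t''\|=\operatorname{dist}(t,V)$ is positive. Also $\|x'\|^2\le M^2-\|x''\|^2=\rho^2$. So (1) and Cauchy–Schwarz give
$$0<\langle x'',t''\rangle=\langle x,t\rangle-\langle x',t'\rangle\le1+\rho\|t'\| . \tag{2}$$

Replacing $V$ by $V+\mathbb Rt=V\oplus\mathbb Rt''$ lowers the squared distance of $x$ by exactly $\langle x'',t''\rangle^2/h^2$. It therefore raises $\rho^2$ by at most this amount. By (2) and $h^2+\|t'\|^2=1$,
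$$h^2\rho(V+\mathbb Rt)^2\ \le\ h^2\rho^2+(1+\rho\|t'\|)^2\ =\ \rho^2+2\rho\|t'\|+1\ \le\ (\rho+1)^2. \tag{3}$$
This proves the lemma. ∎

Start with $V_0=\{0\}$ and apply the lemma repeatedly. This gives subspaces $V_0\subset V_1\subset\dots\subset V_r$, each spanned by vectors of $T$, where $1\le r\le d$ and $V_r$ contains the sequence. Let $h_j\le 1$ be the distance from the $j$-th added vector to $V_{j-1}$. By the lemma, the product $h_1\cdots h_j\,\rho(V_j)$, which starts at $0$, grows by at most $1$ in each round. Hence
$$M=\rho(V_r)\le\frac{r}{h_1\cdots h_r}. \tag{4}$$
Since $h_1=1$ and every $h_j\ge\delta_T$, we get $M\le d/\delta_T^{\,d-1}$. Finally, $d\le2^{d-1}$. This proves Theorem 1. ∎

## 3. Other consequences of the proof

Call a move $x\to x+at$, with $a>0$ and $t\in\pm T$, *admissible* if $\langle x+at,t\rangle\le1$. Section 2 used only (1), so it applies to every sequence of admissible moves starting at $0$.

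**The radius of the body in [1].** The construction in [1] has radius $\sin(\alpha/2)^{-(d-1)}$, where $\delta_T=\sin\alpha$ and $\alpha\in(0,\pi/2]$. This is somewhat smaller than $(2/\delta_T)^{d-1}$, and our proof gives it too. We have $\rho(V_1)\le1$. If $\rho(V_j)\le R$ with $R\ge1$, then (3), with $h\ge\sin\alpha$ and $\|t'\|\le\cos\alpha$, gives
$$\rho(V_{j+1})^2\le R^2\,\frac{2+2\cos\alpha}{\sin^2\alpha}=\frac{R^2}{\sin^2(\alpha/2)}.$$

**A convex absorbing set.** In [1], a set $K\ni0$ is called *$T$-absorbing* if $x+t\in K$ whenever $x\in K$, $t\in\pm T$ and $\langle x,t\rangle\le0$. Let $K$ be the convex hull of the points reachable from $0$ by admissible moves. It obeys the norm bounds above.

For $t\in\pm T$, the affine map $Q_tx=x+(1-\langle x,t\rangle)t$ either fixes $x$ or makes an admissible move along $t$ or $-t$. Hence $Q_tK\subseteq K$. If $\langle x,t\rangle\le0$, then $x+t$ lies on the segment from $x$ to $Q_tx$. So $K$ is $T$-absorbing.

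**An arbitrary starting point.** The proof of Lemma 2 needs only that $x_0$ is not a term farthest from $V$. If $x_0\ne0$, stop the iteration as soon as $x_0$ is such a term. Then $\rho(V_r)^2\ge M^2-\|x_0\|^2$, so
$$\|x_k\|^2\le\|x_0\|^2+\big(d/\delta_T^{\,d-1}\big)^2\qquad\text{for all }k.$$
After rescaling, this is the perceptron cycling theorem with an explicit constant.

**Integer vectors.** The denominator in (4) is a volume, which is easy to bound for integer vectors.

**Corollary 3.** *If all vectors of a nonempty set $S\subset\mathbb Z^d$ have norm at most $L$, where $L\ge1$, then $G(S)\le dL^{d+1}$. In particular, $G(\{0,1\}^d)\le d^{(d+3)/2}$.*

*Proof.* Let $T=\{v/\|v\|:v\in S,\ v\neq0\}$, which we may assume is nonempty. A greedy sequence for $S$, divided by $L$, is a greedy sequence for $T$. The vectors added in Section 2 are the normalizations of linearly independent vectors $v_1,\dots,v_r\in\pm S$. The Gram determinant of the $v_i$ is a positive integer, so
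$$h_1\cdots h_r=\frac{\sqrt{\det(\langle v_i,v_j\rangle)_{i,j}}}{\|v_1\|\cdots\|v_r\|}\ge L^{-d}.$$
Apply (4) and multiply by $L$. ∎

## 4. Lower bounds

The lower bounds in this section use scaled steps, as the definition of $G$ allows and as the lower bound in [1] does. Let $T$ consist of unit vectors.

Every admissible move $x\to x+at$ can be carried out by greedy steps. To see this, put $s=\langle x+at,t\rangle\le1$. If $s\le0$, cut the move into pieces of length at most $1$. If $s>0$, first travel along the line $x+\mathbb Rt$ to its point orthogonal to $t$, in pieces of length at most $1$, and then add $st$.

**Proposition 4.** *Let $t_1,\dots,t_r\in T$ be linearly independent, with Gram–Schmidt orthonormalization $e_1,\dots,e_r$ and $h_j=\langle t_j,e_j\rangle>0$. Define $b_1,\dots,b_r$ by*
$$h_jb_j=1+\sum_{i<j}|\langle t_j,e_i\rangle|\,b_i .$$
*Then $G(T)\ge b_r$.*

*Proof.* Let $V_j=\operatorname{span}(e_1,\dots,e_j)$ and $B_j=\{\sum_{i\le j}y_ie_i:|y_i|<b_i\}$, with $B_0=V_0=\{0\}$. It suffices to show that every point of $B_j$ can be reached from every point of $V_j$ by finitely many admissible moves along $\pm t_1,\dots,\pm t_j$. We use induction on $j$; the case $j=0$ is trivial.

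Write the current point as $p+ye_j$ with $p\in V_{j-1}$. Since $e_j$ is orthogonal to $t_1,\dots,t_{j-1}$, the induction hypothesis lets us reset $p$ to any point of $B_{j-1}$ without changing $y$. It remains to bring $y$ to a given value $y^*\in(-b_j,b_j)$. By symmetry, assume $y<y^*$.

The infimum of $\langle q,t_j\rangle$ over $q\in B_{j-1}$ is $1-h_jb_j$. So some $q\in B_{j-1}$ satisfies
$$\varepsilon:=1-h_jy^*-\langle q,t_j\rangle>0.$$
While $y<y^*$, reset $p$ to $q$ and add $at_j$, where $a=\min\{\varepsilon,(y^*-y)/h_j\}$. This move is admissible because $\langle q,t_j\rangle+h_jy+a\le1$. It raises $y$ by $ah_j$, so $y=y^*$ after finitely many rounds. ∎

**Corollary 5.**

1. *Every finite nonempty set $T$ of unit vectors satisfies $G(T)\ge1/\delta_T$.*
2. *$G(\{0,1\}^d)=d^{d/2+o(d)}$.*
3. *For every $d$ there is a set $T$ of $d$ unit vectors in $\mathbb R^d$ with $\delta_T\ge1/6$ and $G(T)\ge(6/5)^{d-1}$.*

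*Proof.* 1. Take $U$ and $t$ attaining $\delta_T$. Apply Proposition 4 to a basis of $\operatorname{span}U$ chosen from $U$, followed by $t$. Then $b_r\ge1/h_r=1/\delta_T$.

2. The upper bound is Corollary 3. For the lower bound we use a theorem of Alon and Vu [7, Theorem 3.2.2], in the form quoted in [1]: the least nonzero distance from a vector of $\{0,1\}^d$ to a subspace spanned by such vectors is $d^{-d/2+o(d)}$. Let $T$ consist of the normalized nonzero vectors of $\{0,1\}^d$. Normalizing does not lengthen these vectors, so $\delta_T\le d^{-d/2+o(d)}$ and $G(\{0,1\}^d)\ge G(T)$. Now apply part 1.

3. Let $e_1,\dots,e_d$ be the standard basis, put $e_0=e_{-1}=0$, and define the linear map $N$ by $Ne_j=e_{j-1}$. Let $T=\{t_1,\dots,t_d\}$, where $t_j=v_j/\|v_j\|$ and
$$v_j=(I+N/2)^2e_j=e_j+e_{j-1}+\tfrac14e_{j-2}.$$
Since $\|N\|\le1$, we have $\|\sum_jc_jv_j\|\ge\|c\|/4$ for all $c\in\mathbb R^d$. Thus each $v_j$ is at distance at least $1/4$ from the span of the others. As $\|v_j\|<3/2$, this gives $\delta_T\ge1/6$.

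The Gram–Schmidt basis of $t_1,\dots,t_d$ is the standard basis. With $b_0=b_{-1}=0$, the recursion in Proposition 4 reads
$$b_j=\|v_j\|+b_{j-1}+\tfrac14b_{j-2}.$$
We have $b_1=1$, $b_2>6/5$ and $\frac65+\frac14>(\frac65)^2$. Hence $b_j\ge(6/5)^{j-1}$ by induction. ∎

By Theorem 1 and part 3, the supremum of $G(T)$ over sets of unit vectors in $\mathbb R^d$ with $\delta_T\ge1/6$ is $2^{\Theta(d)}$. These results do not determine the correct dependence on $\delta_T$ in a fixed dimension $d\ge3$.

## References

[1] W. Czerwiński, D. Dadush, E. Ergen, A. Ghosh, S. Lasota and Ł. Orlikowski, *Greedy vector balancing*, arXiv:2606.17991, 2026.

[2] H. D. Block and S. A. Levin, *On the boundedness of an iterative procedure for solving a system of linear inequalities*, Proc. Amer. Math. Soc. 26 (1970), 229–235.

[3] E. Amaldi and R. Hauser, *Boundedness theorems for the relaxation method*, Math. Oper. Res. 30 (2005), 939–955.

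[4] T. Harks, *A robust perceptron cycling theorem and applications*, arXiv:2609.18342, 2026.

[5] R. Meshulam, *On products of projections*, Discrete Math. 154 (1996), 307–310.

[6] C. S. Güntürk and N. T. Thao, *Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements*, arXiv:1901.07516, 2019.

[7] N. Alon and V. H. Vu, *Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs*, J. Combin. Theory Ser. A 79 (1997), 133–160.
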